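\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Pluricanonical forms on rational Galois covers]
{Pluricanonical forms on rational Galois covers\\ of primitive Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pukhlikov proved that a divisorially canonical primitive Fano variety has no
non-trivial rationally connected rational Galois cover with abelian group. We
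give a short elementary proof: a pluricanonical form with simple poles along the
branch divisor becomes regular on the cover. The argument excludes uniruled
covers as well. For non-singular varieties we also remove the restriction on the
Galois group, as Pukhlikov conjectured.
\end{abstract}

\maketitle

\section{Statement of the main results}

A general hypersurface of degree $M+1$ in $\PP^{M+1}$ is rationally connected,
but for large $M$ it is not expected to be unirational. Pukhlikov \cite{Pukh20}
found evidence for this expectation: for $M\geqslant 5$, no rationally connected
variety maps onto such a hypersurface by a rational map of degree~$2$. He derived
this from a theorem on abelian covers of a large class of Fano varieties. The
purpose of this note is to give a simple proof of that theorem.

All varieties are irreducible and defined over $\CC$. Throughout, $V$ is a
\emph{primitive Fano variety} of dimension $M$: it is projective and factorial,
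its singularities are terminal, and the class $H=-K_V$ is ample and generates
$\Pic V$. A \emph{model} of $V$ is a normal projective variety $V^+$ with a
birational morphism $V^+\to V$. A prime divisor $E\subset V^+$ is
\emph{exceptional} if its image in $V$ is not a divisor, and $a(E)$ denotes its
discrepancy.

\begin{definition}
We call $V$ \emph{divisorially canonical} if
\begin{equation}\label{eq:dc}
\ord_E D\leqslant n\,a(E)
\end{equation}
for all $n\geqslant 1$, all effective divisors $D\sim nH$ and all exceptional
prime divisors $E$ on models of $V$.
\end{definition}

\begin{definition}
A \emph{rational Galois cover} with group $G$ is a dominant rational map
$X\dashrightarrow V$ for which $\CC(X)/\CC(V)$ is a finite Galois extension with
group $G$.
\end{definition}

Recall that a variety $X$ of dimension $M$ is \emph{uniruled} if there is a
dominant rational map $T\times\PP^1\dashrightarrow X$ with $\dim T=M-1$.
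Rationally connected varieties of positive dimension are uniruled
\cite[Sections IV.1 and IV.3]{Kol96}.

\begin{theorem}\label{th:main}
Let $V$ be divisorially canonical, and let $X\dashrightarrow V$ be a rational
Galois cover whose group $G$ is abelian of order $d\geqslant 2$ or, more
generally, satisfies $G\neq[G,G]$. Then $X$ is not uniruled. In particular, $X$
is not rationally connected.
\end{theorem}

Quadratic extensions of $\CC(V)$ are Galois, so we have the following special
case.

\begin{corollary}
A divisorially canonical variety $V$ receives no dominant rational map of degree
$2$ from a uniruled variety.
\end{corollary}

Theorem~\ref{th:main} contains \cite[Theorem 1.3]{Pukh20}, which excludes
rationally connected $X$ when $G$ is abelian and $V$ satisfies two further
conditions, denoted there by $(\star1)$ and $(\star2)$. Pukhlikov later removed
these conditions and allowed any $G\neq[G,G]$, see \cite{Pukh21}. Our proof,
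given in Sections~\ref{sec:proof} and~\ref{sec:extraction}, relies on no result
of those papers. It needs neither deformation theory of curves nor resolution of
singularities. Section~\ref{sec:general} is a supplement on arbitrary groups.

\section{Divisorially canonical varieties}

By \cite{Pukh05}, the following non-singular varieties are divisorially
canonical:
\begin{itemize}
\item a Zariski general hypersurface of degree $M+1$ in $\PP^{M+1}$, for
$M\geqslant 5$;
\item the double cover of $\PP^M$ branched over a Zariski general hypersurface of
degree $2M$, for $M\geqslant 3$.
\end{itemize}
Further families, including complete intersections and some singular varieties,
are listed in \cite[Section 8]{Pukh21}. Theorem~\ref{th:main} applies to all of
them with nothing else to check. These examples play no part in its proof.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

By an \emph{$n$-canonical form} on $V$, where $n\geqslant1$, we mean a non-zero
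rational section of $(\Omega^M_V)^{\otimes n}$, that is, an expression
$$
\omega=h\,(dy_1\wedge\dots\wedge dy_M)^{\otimes n},
$$
where $h\in\CC(V)^*$ and $y_1,\dots,y_M$ is a transcendence basis of $\CC(V)$.
For a prime divisor $E$ on a model of $V$, one has $\ord_E\omega=\ord_E h$ when
the $y_i$ are local coordinates at a general point of $E$. Every divisor in the
class $nK_V$ is the divisor of such a form.

We use the Hurwitz formula in the following standard version, which holds for any
normal projective variety $V$. Its short proof is in
Section~\ref{sec:extraction}.

\begin{proposition}\label{prop:hurwitz}
Let $Z$ be a non-singular variety of dimension $M$, let
$\tau\colon Z\dashrightarrow V$ be a dominant rational map, and let $F\subset Z$
be a prime divisor. Then $F$ dominates a prime divisor $E$ on some model of $V$.
Moreover, there is an integer $e\geqslant1$ such that
\begin{align}
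\ord_F\tau^*h&=e\ord_E h,\label{eq:functions}\\
\ord_F\tau^*\omega&\geqslant e\ord_E\omega+n(e-1)\label{eq:forms}
\end{align}
for every $h\in\CC(V)^*$ and every $n$-canonical form $\omega$ on $V$.
\end{proposition}

Suppose that $X$ is uniruled. Choose a dominant rational map
$Z=T\times\PP^1\dashrightarrow X$ with $\dim Z=M$. Shrinking $T$, we may take $Z$
to be non-singular. Let $\tau\colon Z\dashrightarrow V$ be the composite map.

Since $G\neq[G,G]$, the group $G$ has a quotient of some prime order $p$. By
Kummer theory, there is a function $q\in\CC(V)^*$ which is not a $p$-th power in
$\CC(V)$ but is a $p$-th power in $\CC(X)$, and hence in $\CC(Z)$. Let $W$ be the
sum of those prime divisors on $V$ along which the order of $q$ is not divisible
by $p$. Then $W\sim nH$ for some integer $n\geqslant0$.

\medskip
\noindent\textbf{Step 1.} \emph{We have $n\geqslant2$.}

Suppose that $n\leqslant1$. The class of every prime divisor is a positive
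multiple of $H$, so $W$ is either zero or prime. In both cases we can write
$$
\dv q=mW+pB,\qquad p\nmid m,
$$
where $B\sim bH$ is an integral divisor. Taking classes gives $mn+pb=0$. Hence
$p\mid n$, which forces $n=b=0$. Thus $W=0$ and $B=\dv f$ for some
$f\in\CC(V)^*$. Then $q/f^p$ is a constant, so $q$ is a $p$-th power in $\CC(V)$,
contrary to its choice.

\medskip
\noindent\textbf{Step 2.} \emph{There is an $n$-canonical form $\omega$ whose
only poles, on any model of $V$, are simple poles along the strict transforms of
the components of $W$.}

As $-W\sim nK_V$, we can choose $\omega$ with $\dv\omega=-W$ on $V$. Locally on
$V$ we have $\omega=\eta^{\otimes n}/w$, where $\eta$ generates
$\mathcal O_V(K_V)$ and $w$ is an equation of $W$. For an exceptional divisor $E$
this gives
$$
\ord_E\omega=n\,a(E)-\ord_E W,
$$
which is non-negative by \eqref{eq:dc}.

\medskip
\noindent\textbf{Step 3.} \emph{The form $\tau^*\omega$ has no poles on $Z$.}

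Let $F\subset Z$ be a prime divisor, and take $E$ and $e$ from
Proposition~\ref{prop:hurwitz}. If $\ord_E\omega\geqslant0$, then
$\ord_F\tau^*\omega\geqslant0$ by \eqref{eq:forms}. Otherwise $E$ is the strict
transform of a component of $W$, so that $\ord_E\omega=-1$ and
$p\nmid\ord_E q$. But $e\ord_E q=\ord_F\tau^*q$ is divisible by $p$, because
$\tau^*q$ is a $p$-th power. Therefore $e\geqslant2$. Since also $n\geqslant2$,
the inequality \eqref{eq:forms} gives
$$
\ord_F\tau^*\omega\geqslant -e+n(e-1)\geqslant e-2\geqslant0.
$$

\medskip
The form $\tau^*\omega$ is non-zero, as $\tau$ is dominant and the characteristic
is zero. By Step~3 it is a regular section of $\mathcal O_Z(nK_Z)$. However, this
line bundle has degree $-2n$ on each of the curves $\{t\}\times\PP^1$, which
cover $Z$, so it has no non-zero sections. This contradiction proves the
theorem.\qed

\section{Extraction of a divisor}\label{sec:extraction}

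Here we prove Proposition~\ref{prop:hurwitz}. View $\CC(Z)$ as a finite extension
of $\CC(V)$. Restricting the functions in $\CC(V)\cap\mathcal O_{Z,F}$ to $F$, we
obtain a subfield $k\subset\CC(F)$. Each $g\in\mathcal O_{Z,F}$ satisfies a
non-trivial equation $\sum c_ig^i=0$ with $c_i\in\CC(V)$. Dividing by a
coefficient of least order along $F$ and restricting to $F$, we see that $g|_F$
is algebraic over $k$. So $k$ has transcendence degree $M-1$, and there are
$f_1,\dots,f_{M-1}\in\CC(V)\cap\mathcal O_{Z,F}$ whose restrictions to $F$ are
algebraically independent.

Let $V^+$ be the normalization of the closure of the graph of
$$
(1:f_1:\dots:f_{M-1})\colon V\dashrightarrow\PP^{M-1}.
$$
Since $V^+$ is projective, the map $Z\dashrightarrow V^+$ is defined at the
generic point of $F$. The closure $E$ of the image of $F$ dominates $\PP^{M-1}$,
so it has dimension $M-1$ and is a prime divisor.

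The normal variety $V^+$ is non-singular at a general point of $E$. Choose local
coordinates $y_1,\dots,y_M$ there with $E=\{y_1=0\}$. Write $\tau^*y_1=us^e$,
where $s$ is a local equation of $F$, the function $u$ is a unit of
$\mathcal O_{Z,F}$, and $e\geqslant1$. Units of $\mathcal O_{V^+,E}$ pull back to
units, which gives \eqref{eq:functions}. Furthermore,
$$
\tau^*dy_1=s^{e-1}(eu\,ds+s\,du),
$$
so $\tau^*(dy_1\wedge\dots\wedge dy_M)$ has order at least $e-1$ along $F$.
Writing $\omega=h\,(dy_1\wedge\dots\wedge dy_M)^{\otimes n}$ and applying
\eqref{eq:functions} to $h$, we get \eqref{eq:forms}.\qed

\section{Generalizations}\label{sec:general}

Pukhlikov conjectured that his theorem is valid for every Galois group
\cite[Conjecture 6.3]{Pukh20}. The next result confirms this whenever the
non-singular part of $V$ is simply connected. That includes all non-singular $V$,
since Fano manifolds are simply connected \cite[Chapters 4 and 5]{Deb01}. We do
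not settle the conjecture for other singular $V$.

\begin{theorem}\label{th:general}
Let $V$ be divisorially canonical, with $V\setminus\Sing V$ simply connected. If
$X\dashrightarrow V$ is a rational Galois cover with group $G\neq\{1\}$, then $X$
is not uniruled.
\end{theorem}

For the proof we quote three standard facts. Here a pair $(Y,R)$ consists of a
normal variety and a reduced divisor with $K_Y+R$ $\mathbb Q$-Cartier. It is
\emph{purely log terminal} (plt) if all its exceptional divisors have discrepancy
$>-1$.
\begin{itemize}
\item[(a)] If $\pi\colon Y\to V$ is finite and surjective,
$K_Y+R=\pi^*(K_V+W)$ and $(V,W)$ is plt, then $(Y,R)$ is plt
\cite[Proposition 5.20]{KM98}.
\item[(b)] If $(Y,R)$ is plt, then the irreducible components of $R$ are pairwise
disjoint \cite[Proposition 5.51]{KM98}.
\item[(c)] An effective ample divisor on a normal projective variety of dimension
$\geqslant2$ has connected support \cite[Corollary III.7.9]{Har77}.
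\end{itemize}
Note that $M\geqslant2$, because $K_{\PP^1}$ does not generate $\Pic\PP^1$.

\begin{proof}[Proof of Theorem~\ref{th:general}]
Suppose that $X$ is uniruled, and define $\tau\colon Z\dashrightarrow V$ as in
Section~\ref{sec:proof}. Let $\pi\colon Y\to V$ be the normalization of $V$ in
$\CC(X)$, so that $V=Y/G$ and $\tau$ factors through $Y$. This time let
$W\sim nH$ be the reduced branch divisor of $\pi$.

Assume first that $n\geqslant2$. As $\pi$ is Galois, it is ramified along
\emph{every} prime divisor lying over a component of $W$. Hence $e\geqslant2$ for
every prime divisor $F\subset Z$ that dominates such a component. This was the
only use of $q$ after Step~1, so the rest of Section~\ref{sec:proof} gives a
contradiction.

If $n=0$, then $\pi$ is unramified in codimension one. By purity of the branch
locus it is \'etale over the simply connected variety $V\setminus\Sing V$, and so
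it has degree one. This contradicts $G\neq\{1\}$.

Finally, let $n=1$. Then $W$ is prime, and $(V,W)$ is plt by \eqref{eq:dc}. Write
$\pi^*W=rR$ with $R$ reduced. The Hurwitz formula gives $K_Y+R=\pi^*(K_V+W)$. By
(a) and (b) the components of $R$ are disjoint, so by (c) the divisor $R$ is
irreducible. Its inertia group $I\subset G$ is cyclic of order $r$, as the
characteristic is zero. The map $Y\to Y/I$ has ramification index $r$ along $R$,
so $Y/I\to V$ is unramified in codimension one. As in the previous case, it has
degree one. Thus $G=I$ is cyclic, contrary to Theorem~\ref{th:main}.
\end{proof}

\begin{corollary}
For $M\geqslant5$, every uniruled rational Galois cover of a Zariski general
hypersurface of degree $M+1$ in $\PP^{M+1}$ is birational.
\end{corollary}

\section{Historical remarks}

The proof in \cite{Pukh20} bounds the class $nH$ of the branch divisor by
intersecting with rational curves. This requires three preparations. Deformation
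theory supplies a family of rational curves in general position on $X$. An
inductive sequence of blow ups of $V$ makes the image of that family free
\cite[Section 4]{Pukh20}. Elementary transformations of $\PP^1$-bundles,
followed by normalization, then produce a non-singular cyclic cover over the
complement of a set of codimension $\geqslant 2$ \cite[Section 5]{Pukh20}. The
sequel \cite{Pukh21} and the extension to fibre spaces \cite{Pukh23} depend on
all three. They become unnecessary here because regularity of a form is checked
at one prime divisor at a time, so the model of $V$ may change with the divisor.

The reduction to a cyclic cover of prime degree is taken from \cite{Pukh20}, and
so is the idea that divisorial canonicity should rule out $n\geqslant2$. Step~1
is a condensed form of the divisibility argument in \cite[Section 7]{Pukh21},
applied directly to $\dv q$. The use of Galois symmetry in the case $n\geqslant2$
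of Theorem~\ref{th:general} was suggested in \cite[Remark 6.2]{Pukh20}.

The other tools are classical. The first assertion of
Proposition~\ref{prop:hurwitz} goes back to Zariski, and the second is the usual
comparison of discrepancies under a finite map; see \cite[Lemma 2.45 and
Proposition 5.20]{KM98}. For pluricanonical forms as an obstruction to
uniruledness, see \cite[Section IV.1]{Kol96}. On a model $V^+$, our form $\omega$
defines a member of the adjoint system $|W^++nK_{V^+}|$, where $W^+$ is the
strict transform of $W$. Adjoints of the branch curve with $n\geqslant2$ already
appear in the Castelnuovo--Enriques approach to rational double planes, for which
see \cite{Cal02}.

Pukhlikov's conjecture on absolute rigidity \cite[Conjecture 1.6]{Pukh20}
concerns covers that need not be Galois, and our argument does not reach it. Such
a cover can have an unramified sheet over a component of $W$, and there the pole
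of $\omega$ survives.

\end{document}
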